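\documentclass{elsart}
\usepackage{amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm Diag}\nolimits}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{frontmatter}
\title{Telescopic Relative Entropy:\\ A short proof of the triangle inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Audenaert found two sharp bounds, in terms of the trace distance, on how much the
telescopic relative entropy can change when one of its arguments is perturbed.
We prove both at once by comparing the relative entropy with a single tangent plane.
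The proof uses only the joint convexity of the relative entropy and the resolvent
formula for the logarithm. At no extra cost, it gives the sharp bound when both
arguments are perturbed together.
\end{abstract}
\end{frontmatter}

\section{Introduction\label{sec:intro}}
The quantum relative entropy $S(\rho||\sigma)=\trace\rho(\log\rho-\log\sigma)$ can jump
from zero to infinity under an arbitrarily small change of either state.
Audenaert \cite{TRE1} studied a bounded variant, later renamed the quantum skew
divergence \cite{QSD}.
\begin{definition}
Let $0<a<1$. The telescopic relative entropy (TRE) of $\rho$ and $\sigma$ is
\be
S_a(\rho||\sigma)=\frac{S(\rho||a\rho+(1-a)\sigma)}{-\log a}.
\ee
\end{definition}
On states it takes values in $[0,1]$. The main result of \cite{TRE2} is a pair of
`triangle inequalities', which give its exact modulus of continuity in each argument.

The two proofs we know of are the original one and its reworking in \cite{QSD}.
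Both begin with a perturbation bound for the quadratic form associated with the
derivative of the logarithm. That bound requires an operator inequality for the second
derivative of the logarithm, a convexity theorem of Lieb \cite{lieb73}, and a lemma on
scalar convex functions. It then has to be integrated along a path of operators to
return to the relative entropy.
Another possible route is to integrate bounds on hockey-stick divergences, as was done
for other continuity problems in \cite{HT,BLT}. This moves the work into Frenkel's
integral formula \cite{frenkel}, a strengthening of joint convexity that has recently
been given a short proof \cite{YG}.

The proof below needs no second derivatives, no integration along a path and no
integral formula for the relative entropy. We take one tangent plane, at an explicit
auxiliary point, and bound its two coefficients by scalars. This yields one inequality
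(Theorem \ref{th:joint}) containing both of Audenaert's as special cases.
We have not seen this joint form elsewhere.

The closest argument in the literature is the proof of the sharp continuity bound for
the conditional entropy by Berta, Costa Rico, Kossmann, Lami and Zeiss \cite{BCKLZ}.
The general scheme is already there: linearise at an auxiliary point, bound the spectral
width of the gradient, and control the cost of the displacement by operator monotonicity
of the logarithm. Their gradient is a difference of two logarithms. Ours has a further
term, and estimating it separately would spoil the sharp constant.
What we add is the choice of auxiliary point for the TRE, and Proposition
\ref{prop:grad}, which estimates the terms together.

Section \ref{sec:pre} recalls standard material. The results are stated in Section
\ref{sec:main} and proved in Section \ref{sec:proofs}.

\section{Preliminaries\label{sec:pre}}
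\subsection{Notations}
We work in finite dimension $d$; the last remark of the paper removes this restriction.
Scalars are identified with multiples of the identity.
The trace distance between states is $T(\rho_1,\rho_2)=\frac{1}{2}||\rho_1-\rho_2||_1$.
The positive and negative parts of $\rho_2-\rho_1$ both have trace $T(\rho_1,\rho_2)$,
so for real $\alpha,\beta$,
\be
\alpha\le Y\le\beta\quad\Longrightarrow\quad
\trace(\rho_2-\rho_1)Y\le(\beta-\alpha)\,T(\rho_1,\rho_2).\label{eq:width}
\ee
For $\kappa>0$ we write
$$
h(\kappa)=\kappa-1-\log\kappa.
$$

\subsection{Gradients}
For $G,H>0$, functional calculus gives
\be
\log H-\log G=\int_0^\infty ds\,\left[(G+s)^{-1}-(H+s)^{-1}\right].\label{eq:log}
\ee
Hence the logarithm is operator monotone, and its derivative at $G$ is the map
\be
\cT_G(X)=\int_0^\infty ds\,(G+s)^{-1}X(G+s)^{-1}.\label{eq:T}
\ee
This map is order preserving, and satisfies $\cT_G(G)=1$ and
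$\trace Y\cT_G(X)=\trace X\cT_G(Y)$.

We quote one classical theorem \cite{lindblad,ohya_petz}, which \cite{TRE2} also takes
as given: $S(A||B)=\trace A(\log A-\log B)$ is jointly convex on pairs of positive
definite operators. As $S$ is homogeneous of degree one, it follows that for
$A,B,G,H>0$ and $\epsilon>0$,
$$
S(H+\epsilon A||G+\epsilon B)\le S(H||G)+\epsilon S(A||B).
$$
Comparing derivatives at $\epsilon=0$ gives the tangent plane inequality
$$
\trace A(\log H-\log G+1)-\trace B\,\cT_G(H)\le S(A||B).
$$
We use it with $B=A+X$, $X\ge0$, in the form
\be
-S(A||A+X)\le\trace AL+\trace XP,\label{eq:tangent}
\ee
where
\be
P=\cT_G(H),\qquad L=\log G-\log H+P-1.\label{eq:LP}
\ee

\subsection{Basic properties of the TRE}
The definition of $S_a$ makes sense for all positive semidefinite operators, including
non-negative scalars. Put $c=(1-a)/a$ and $F(A,B)=-S(A||A+cB)$.
Since $aA+(1-a)B=a(A+cB)$,
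\be
S_a(A||B)=\trace A-\frac{F(A,B)}{-\log a}.\label{eq:F}
\ee
For scalars $p>0$ and $q\ge0$ we have
\be
F(p,q)=-p\log\kappa=p\,h(\kappa)+cq\kappa,\qquad\mbox{where }\kappa=\frac{p}{p+cq}.
\label{eq:scalar}
\ee

To handle singular states, write $\omega^\epsilon=(1-\epsilon)\omega+\epsilon/d$. Then
\be
\lim_{\epsilon\downarrow0}S_a(\rho^\epsilon||\sigma^\epsilon)=S_a(\rho||\sigma).
\label{eq:limit}
\ee
Indeed, let $\tau=a\rho+(1-a)\sigma$ and evaluate $\trace\rho^\epsilon\log\tau^\epsilon$
in an eigenbasis of $\tau$. A vector in $\ker\tau$ also lies in $\ker\rho$, so it
contributes $(\epsilon/d)\log(\epsilon/d)$, which tends to $0$. The other terms are
continuous in $\epsilon$, and so is $\trace\rho^\epsilon\log\rho^\epsilon$.

\section{Main results\label{sec:main}}
We allow both arguments of the TRE to vary.
\begin{theorem}\label{th:joint}
Let $0<a<1$, and let $t,u\ge0$ with $t+u\le1$. If the states
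$\rho_1,\rho_2,\sigma_1,\sigma_2$ satisfy $T(\rho_1,\rho_2)\le t$ and
$T(\sigma_1,\sigma_2)\le u$, then
\be
|S_a(\rho_1||\sigma_1)-S_a(\rho_2||\sigma_2)|\le 1-S_a(1-t||u)-S_a(t||1-u).
\label{eq:joint}
\ee
\end{theorem}
For all such $a$, $t$ and $u$, the bound is attained by
\be
\begin{array}{ll}
\rho_1=\diag(1,0),\qquad & \rho_2=\diag(1-t,t),\\
\sigma_1=\diag(0,1), & \sigma_2=\diag(u,1-u).
\end{array}\label{eq:extremal}
\ee
At $t+u=1$ it reaches the trivial value $1$, so nothing is lost by excluding $t+u>1$.

By (\ref{eq:F}) and (\ref{eq:scalar}), $S_a(1-t||0)=1-t$ and
$1-S_a(1||u)=\log(1+cu)/(-\log a)$. Setting $u=0$ or $t=0$ in (\ref{eq:joint}), and
using $\log(1+cu)\le cu$, we therefore obtain Theorems 2 and 3 of \cite{TRE2} in full.
\begin{theorem}[Audenaert]\label{th:aud}
Let $0<a<1$. For all states $\rho_1,\rho_2,\sigma$, with $t=T(\rho_1,\rho_2)$,
\be
|S_a(\rho_1||\sigma)-S_a(\rho_2||\sigma)|\le t-S_a(t||1).
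\ee
For all states $\rho,\sigma_1,\sigma_2$, with $u=T(\sigma_1,\sigma_2)$,
\be
|S_a(\rho||\sigma_1)-S_a(\rho||\sigma_2)|\le 1-S_a(1||u)\le\frac{1-a}{-a\log a}\,u.
\ee
\end{theorem}

Theorem \ref{th:joint} needs one auxiliary fact. If $G$ and $H$ commute, the operators
in (\ref{eq:LP}) are $P=HG^{-1}$ and $L=h(HG^{-1})$, and $h$ is decreasing on $(0,1]$.
The bounds this suggests hold without commutativity.
\begin{proposition}\label{prop:grad}
Let $G>0$ and $\mu G\le H\le\lambda G$, where $0<\mu\le\lambda\le1$. Then
\be
\mu\le P\le\lambda\qquad\mbox{and}\qquad h(\lambda)\le L\le h(\mu).
\ee
\end{proposition}

\section{Proofs\label{sec:proofs}}
\textbf{Proof of Proposition \ref{prop:grad}.}
Applying $\cT_G$ to the hypothesis gives the bounds on $P$.
For $\kappa\in\{\mu,\lambda\}$ and $s\ge0$, put $R=(G+s)^{-1/2}$ and
$M=R(H+\kappa s)R$. Since $0<H+\kappa s\le G+s$, we have $0<M\le1$. Moreover,
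$$
M-\kappa=R(H-\kappa G)R,\qquad \kappa RM^{-1}R=(H/\kappa+s)^{-1}.
$$
So (\ref{eq:log}) and (\ref{eq:T}) give
\beas
h(\kappa)-L&=&\log(H/\kappa)-\log G-\cT_G(H-\kappa G)\\
&=&\int_0^\infty ds\,R\left[1-\kappa M^{-1}-(M-\kappa)\right]R\\
&=&\int_0^\infty ds\,R\,(M-\kappa)(M^{-1}-1)\,R.
\eeas
The two middle factors commute, and $M^{-1}-1\ge0$. The factor $M-\kappa$ is positive
semidefinite for $\kappa=\mu$ and negative semidefinite for $\kappa=\lambda$.
Hence $h(\mu)-L\ge0$ and $h(\lambda)-L\le0$.
\qed

\textbf{Proof of Theorem \ref{th:joint}.}
We may assume that the four states are positive definite and that $t,u>0$.
Otherwise, replace each state $\omega$ by $\omega^\epsilon$, $t$ by
$(1-\epsilon)t+\epsilon/2$ and $u$ by $(1-\epsilon)u+\epsilon/2$. This preserves the
hypotheses, and both sides of (\ref{eq:joint}) converge as $\epsilon\downarrow0$
by (\ref{eq:limit}).

By (\ref{eq:F}) and the symmetry between the indices $1$ and $2$, it suffices to show
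\be
F(\rho_2,\sigma_2)-F(\rho_1,\sigma_1)\le F(1-t,u)+F(t,1-u).\label{eq:goal}
\ee
Choose
$$
\lambda=\frac{1-t}{1-t+cu},\qquad \mu=\frac{t}{t+c(1-u)},
$$
$$
G=\rho_1+c\sigma_1,\qquad H=\lambda\rho_1+\mu c\sigma_1.
$$
From $t+u\le1$ we get $tu\le(1-t)(1-u)$, and so $0<\mu\le\lambda\le1$.
Thus $\mu G\le H\le\lambda G$. Using (\ref{eq:tangent}), and then (\ref{eq:width}) with
Proposition \ref{prop:grad},
\beas
F(\rho_2,\sigma_2)&\le&\trace\rho_2L+c\trace\sigma_2P\\
&\le&\trace\rho_1L+c\trace\sigma_1P+t\,(h(\mu)-h(\lambda))+cu\,(\lambda-\mu).
\eeas
Now $\trace GP=\trace H=\lambda+c\mu$. Also $\log H\ge\log\lambda+\log\rho_1$, because
$H\ge\lambda\rho_1$. Therefore
\beas
\trace\rho_1L+c\trace\sigma_1P&=&\trace\rho_1(\log G-\log H)+\trace GP-1\\
&\le&F(\rho_1,\sigma_1)+h(\lambda)+c\mu.
\eeas
Together, these two estimates give
$$
F(\rho_2,\sigma_2)-F(\rho_1,\sigma_1)\le
\left[(1-t)h(\lambda)+cu\lambda\right]+\left[t\,h(\mu)+c(1-u)\mu\right].
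$$
By (\ref{eq:scalar}), the brackets equal $F(1-t,u)$ and $F(t,1-u)$. This proves
(\ref{eq:goal}).
\qed

\textbf{Remarks.}
\begin{enumerate}
\item The choice of $H$ is dictated by the extremal states (\ref{eq:extremal}).
For these, $HG^{-1}=\diag(\lambda,\mu)=\rho_2(\rho_2+c\sigma_2)^{-1}$, so the tangent
plane touches $F$ at $(\rho_2,\sigma_2)$.

\item Both theorems extend to separable Hilbert spaces. Let $\Pi_n$ project onto the
first $n$ vectors of an orthonormal basis, and consider the channel
$$
\Lambda_n(\omega)=\Pi_n\omega\Pi_n+\trace[(1-\Pi_n)\omega]\,\Pi_1.
$$
It has finite-dimensional output and does not increase trace distances, and
$\Lambda_n(\omega)\to\omega$ in trace norm. The relative entropy is non-increasing under
channels and jointly lower semicontinuous in trace norm \cite{ohya_petz}. Hence
$S_a(\Lambda_n(\rho)||\Lambda_n(\sigma))\to S_a(\rho||\sigma)$, and (\ref{eq:joint})
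passes to the limit.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{TRE1} K.M.R.~Audenaert, ``Telescopic relative entropy'',
arXiv:1102.3040 (2011).
\bibitem{TRE2} K.M.R.~Audenaert, ``Telescopic relative entropy--II: Triangle
inequalities'', arXiv:1102.3041 (2011).
\bibitem{QSD} K.M.R.~Audenaert, ``Quantum skew divergence'',
J.\ Math.\ Phys.\ \textbf{55}, 112202 (2014).
\bibitem{BCKLZ} M.~Berta, P.~Costa Rico, G.~Kossmann, L.~Lami and J.A.~Zeiss,
``Sharp continuity of quantum conditional entropy'', arXiv:2607.24687 (2026).
\bibitem{BLT} M.~Berta, L.~Lami and M.~Tomamichel, ``Continuity of entropies via
integral representations'', IEEE Trans.\ Inf.\ Theory \textbf{71}, 1896 (2025).
\bibitem{frenkel} P.E.~Frenkel, ``Integral formula for quantum relative entropy implies
data processing inequality'', Quantum \textbf{7}, 1102 (2023).
\bibitem{HT} C.~Hirche and M.~Tomamichel, ``Quantum R\'enyi and $f$-divergences from
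integral representations'', Commun.\ Math.\ Phys.\ \textbf{405}, 208 (2024).
\bibitem{lieb73} E.H.~Lieb, ``Convex trace functions and the Wigner--Yanase--Dyson
conjecture'', Adv.\ Math.\ \textbf{11}, 267--288 (1973).
\bibitem{lindblad} G.~Lindblad, ``Expectations and entropy inequalities for finite
quantum systems'', Commun.\ Math.\ Phys.\ \textbf{39}, 111--119 (1974).
\bibitem{ohya_petz} M.~Ohya and D.~Petz, \textit{Quantum Entropy and Its Use},
Springer (1993).
\bibitem{YG} G.~Yoeli and G.~Gour, ``A half-page proof of Frenkel's integral formula'',
arXiv:2612.06196 (2026).
\end{thebibliography}
\end{document}
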